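\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Greedy logarithmic sequences]{A Short Proof that Greedy Logarithmic\\ Sequences have small discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Discrepancy, greedy sequence, Leja points, logarithmic potential.}
\subjclass[2020]{11K38, 31A15.}

\begin{abstract}
Start with finitely many points in $[0,1]$ and keep adding a point at which $\sum_k \log|2\sin(\pi(x-x_k))|$ is largest. Steinerberger proved that the resulting sequence has star discrepancy $D_N^* \lesssim (\log N) N^{-1/2}$. We give a short, self-contained proof consisting of one induction and Parseval's identity. It needs neither a regularization of the kernel nor the Erd\H{o}s--Tur\'an inequality, and it yields the better bound $D_N^* \lesssim (\log N)^{2/3}N^{-2/3}$. Using the mean value property in place of Parseval's identity, we obtain $D_N^* \lesssim (\log N)^2N^{-1}$, which is within one logarithm of the conjectured rate.
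\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction.} The regularity of a sequence $(x_n)_{n=1}^{\infty}$ in $[0,1]$ is commonly measured by its star discrepancy
$$ D_N^* = \sup_{0 \leq x \leq 1} \left| \frac{\#\{1 \leq k \leq N: x_k \leq x\}}{N} - x \right|.$$
By a theorem of Schmidt \cite{sch}, the best possible rate is $(\log N)/N$. The classical sequences with this rate are arithmetic in nature. Steinerberger \cite{stein} proposed a dynamical construction: fix any $x_1, \dots, x_m \in [0,1]$, $m \geq 1$, and for $N>m$ choose $x_N \in [0,1]$ according to
\begin{equation}\label{rule}
x_N = \arg\min_{\min_k |x-x_k| \geq N^{-10}} \sum_{k=1}^{N-1} \left(1-\log(2\sin(\pi|x-x_k|))\right),
\end{equation}
with ties broken arbitrarily. We call such a sequence \emph{greedy}. The main result of that paper \cite[Theorem 1]{stein} is that every greedy sequence satisfies
\begin{equation}\label{old}
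D_N^* \lesssim \frac{\log N}{\sqrt{N}},
\end{equation}
with a constant depending only on the initial set. The conjectured rate is $(\log N)/N$.

The points $e^{2\pi i x_n}$ form a Leja sequence on the unit circle. For Leja points, G\"otz \cite{gotz} had obtained the rate \eqref{old} earlier, using discrepancy theorems from potential theory (see the account in \cite{leja}). Pausinger \cite{paus} showed that a single initial point produces a permuted van der Corput sequence. For general initial sets, Steinerberger \cite{leja} obtained the rate $(\log N)^2/N$ for an $L^1$ version of the discrepancy and on average over $N$. We have not found an improvement of \eqref{old} itself in the literature.

\subsection{Results.} Our aim is a simple proof of \eqref{old}. The argument gives more than is needed. From here on $N \geq 2$, all implicit constants are universal, and the initial points need not be distinct.

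\begin{theorem}\label{t1}
Every greedy sequence with $m$ initial points satisfies
$$ D_N^* \lesssim \left(\frac{m \log N}{N}\right)^{2/3}.$$
In particular, \eqref{old} holds with a constant depending only on $m$.
\end{theorem}

The proof in \cite{stein} adds up the greedy inequalities to bound an energy. Since the diagonal terms of that energy are infinite, the kernel is truncated. The truncation is justified by the heat equation, a lemma of Montgomery and summation by parts, and the Erd\H{o}s--Tur\'an inequality then leads back to intervals. One can shorten these steps, but the regularization and the return to intervals remain.

We never form the energy. Concavity shows that the potential $\sum_k \log|2\sin(\pi(x-x_k))|$ stays close to its maximum except very near the points. The counting error is, up to normalization, the conjugate function of this potential, so it is small in $L^2$. This is the whole proof, and \S 2.1--\S 2.3 carry it out without quoting any result on discrepancy or potentials. A different last step gives a stronger conclusion.

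\begin{theorem}\label{t2}
Every greedy sequence with $m$ initial points satisfies
$$ D_N^* \lesssim m\,\frac{(\log N)^2}{N}.$$
\end{theorem}

\subsection{Related results.} The idea behind Lemma \ref{chord} is due to Andrievskii \& Nazarov \cite{an}. To bound Lebesgue constants of Leja points on the real line, they compare a point with a weighted pair of points on either side of it, and they move one member of the pair when a Leja point falls in between. Pouchol \cite{pou} sharpened their estimate. Denkta\c{s} \cite{den} uses an induction on chords, in the form that we adopt, for greedy sequences on the circle, and obtains the optimal discrepancy for the second Bernoulli kernel. His chord estimate assumes a kernel with bounded slopes, which excludes the logarithm. What we add is a short version of this induction for the singular periodic kernel, and its application to \eqref{rule}.

The other ingredients are classical, and we prove them where they are used. Lemma \ref{gap} is the usual separation argument for Leja points. The passage from $L^2$ to $L^{\infty}$ in \S 2.3 is LeVeque's inequality \cite{lev}, and the $L^2$ identity used there appears in \cite{leja}. The auxiliary function in \S 2.4 comes from Zygmund's proof that the conjugate of a bounded function is exponentially integrable \cite[Chapter VII]{zyg}. That polynomial upper and lower bounds for a polynomial lead to the rate $(\log N)^2/N$ for its zeros goes back to Blatt \cite{blatt}; see also Totik \cite{totik}.

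\subsection{Outlook.} We do not prove the conjectured rate $(\log N)/N$. Theorem \ref{t2} has one logarithm from the size of the potential and a second from passing to the conjugate function. Our argument is one-dimensional and uses exact maximization, so it does not concern the other selection rules in \cite[Theorems 2 and 3]{stein}.

\section{Proofs}

We write $\{x\}$ for the fractional part of $x$ and $\|x\|$ for its distance to $\mathbb{Z}$, and set
$$ g(x) = \log|2\sin(\pi x)|, \qquad U_n(x) = \sum_{k=1}^{n} g(x-x_k), \qquad M_n = \max_x U_n(x).$$
The function $g$ is even, $1$-periodic and concave on $[0,1]$, with value $-\infty$ at the integers. It satisfies $\log(4\|x\|) \leq g(x) \leq \log 2$. Both theorems are trivial for $N<m$ because $D_N^* \leq 1$, so we assume $N \geq m$.

\subsection{The Gap Condition.} The constraint in \eqref{rule} is never active.

\begin{lemma}\label{gap}
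For all $n \geq m$ we have $U_n(x_{n+1}) = M_n$.
\end{lemma}

\begin{proof}
The trigonometric polynomial $P(x) = \prod_{k=1}^n (e^{2\pi i x} - e^{2\pi i x_k})$ has modulus $e^{U_n}$. Its Fourier coefficients are therefore bounded by $e^{M_n}$, and $|P'| \leq \pi n(n+1)e^{M_n}$. Since $P(x_k)=0$, every maximum point $y$ of $U_n$ satisfies
$$\|y-x_k\| \geq \frac{1}{\pi n(n+1)} > (n+1)^{-10} \qquad (1 \leq k \leq n).$$
Thus $y$ is admissible in the rule \eqref{rule} for $x_{n+1}$, which minimizes $n-U_n$.
\end{proof}

\subsection{A Chord Bound.} Let $d(a) = \min_{1 \leq k \leq N+1} \|a-x_k\|$.

\begin{lemma}\label{chord}
Whenever $d(a)>0$, we have
$$ 0 \leq M_N - U_N(a) \leq (m+4)\log \frac{1}{2d(a)}.$$
\end{lemma}

\begin{proof}
Translate so that $a=0$, and write $d=d(0)$. For $p,q \geq d$ with $p+q \leq 1$, let
$$ \Gamma_n(p,q) = \frac{q\,U_n(p) + p\,U_n(-q)}{p+q} - U_n(0) \in [-\infty,\infty).$$
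This is the height, at $0$, of the chord over $[-q,p]$ above the graph of $U_n$. We claim that for $m \leq n \leq N$ and all such $p,q$,
\begin{equation}\label{claim}
\Gamma_n(p,q) \leq m\log\frac{1}{2d} + 2\log\frac{pq}{d^2}.
\end{equation}
The lemma follows on taking $n=N$, $p=\{x_{N+1}\}$ and $q=1-p$, since then $U_N(p)=U_N(-q)=M_N$ and $pq \leq 1/4$.

For $n=m$, the claim follows from $U_m \leq m\log 2$ and $U_m(0) \geq m\log(4d)$. Suppose it holds for some $n<N$, and write $x=x_{n+1}$. Then
$$ \Gamma_{n+1}(p,q) = \Gamma_n(p,q) + \gamma, \qquad \gamma = \frac{q\,g(p-x) + p\,g(q+x)}{p+q} - g(x).$$
If $x$ lies outside $(-q,p)$ modulo $1$, then $g(\cdot - x)$ is concave on $[-q,p]$. Hence $\gamma \leq 0$ and we are done.

Otherwise we may assume, by periodicity and symmetry, that $d \leq x < p$. By Lemma \ref{gap}, the graph of $U_n$ is highest at $x$. Moving the right endpoint of the chord from $p$ to $x$ therefore raises the chord:
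$$ \Gamma_n(p,q) \leq \frac{q\,M_n + p\,U_n(-q)}{p+q} - U_n(0) \leq \frac{q\,M_n + x\,U_n(-q)}{x+q} - U_n(0) = \Gamma_n(x,q).$$
To bound $\gamma$, note that $p-x$ and $q+x$ lie in $(0,1)$, and that their weighted mean
$$ t = \frac{q(p-x)+p(q+x)}{p+q} = x + \frac{2q(p-x)}{p+q} \qquad \mbox{satisfies} \qquad x \leq t \leq 2p-x \leq \frac{p^2}{x}.$$
Since $g$ is concave and $\sin(\pi s)/s$ is decreasing on $(0,1)$,
$$ \gamma \leq g(t)-g(x) \leq \log\frac{t}{x} \leq 2\log\frac{p}{x}.$$
Adding this to \eqref{claim} for $\Gamma_n(x,q)$ gives \eqref{claim} for $\Gamma_{n+1}(p,q)$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}.}
\begin{proof}
Let
$$ F(x) = \sum_{k=1}^{N}\left(\frac12 - \{x-x_k\}\right) \qquad \mbox{and} \qquad H = \sup_x |F(x)| \leq \frac{N}{2}.$$
On $[0,1)$, the function $F$ differs from $\Delta(x) = \#\{k \leq N: x_k \leq x\} - Nx$ by a constant. This constant has modulus at most $H$ because $\Delta(0) \geq 0 \geq \Delta(1-)$. As $\Delta(1)=0$, we get
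\begin{equation}\label{disc}
D_N^* \leq 2H/N.
\end{equation}
The periodic function $F$ has slope $-N$ and only jumps upwards. Moving to the right from its supremum, or to the left from its infimum, we find a sign $\sigma = \pm 1$ such that for every $0<\ell \leq 1$
\begin{equation}\label{int}
\sigma F \geq H - N\ell \qquad \mbox{on some interval of length } \ell.
\end{equation}
The choice $\ell = H/(2N)$ gives $H^3 \leq 8N\|F\|_{L^2}^2$. Now
\begin{equation}\label{conj}
g(x) - i\pi\left(\frac12 - \{x\}\right) = \log(1-e^{2\pi i x}) = -\sum_{j=1}^{\infty}\frac{e^{2\pi i jx}}{j},
\end{equation}
so $U_N - i\pi F$ contains only positive frequencies. Its real and imaginary parts thus have mean zero and, by Parseval's identity, the same $L^2$ norm. Consequently
$$ \pi\|F\|_{L^2} = \|U_N\|_{L^2} \leq \|M_N-U_N\|_{L^2}.$$
The subset of $[0,1]$ on which $\log(1/(2d))>s$ has measure at most $(N+1)e^{-s}$. By Lemma \ref{chord},
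$$ \|M_N-U_N\|_{L^2}^2 \leq (m+4)^2\int_0^{\infty} 2s\min\{1,(N+1)e^{-s}\}\,ds \lesssim (m\log N)^2.$$
Hence $H^3 \lesssim N(m\log N)^2$, and \eqref{disc} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t2}.}
\begin{proof}
We keep $F$, $H$ and $\sigma$ from above and may assume $N \geq 40$. Put $B = 3(m+4)\log N$. For $|z|<1$ define, with the principal branch of the logarithm,
$$ f(z) = \exp\left(\frac{i\sigma}{B}\Big(\sum_{k=1}^{N}\log(1-ze^{-2\pi i x_k}) - M_N\Big)\right).$$
This function is holomorphic, and $|f(0)|=1$. It is bounded because each logarithm has imaginary part in $(-\pi/2,\pi/2)$. By \eqref{conj}, the sum tends radially to $U_N - i\pi F$ at all but finitely many boundary points. The mean value property and dominated convergence give
$$ \int_0^1 e^{\pi\sigma F(x)/B}\cos\left(\frac{M_N-U_N(x)}{B}\right)dx = \operatorname{Re} f(0) \leq 1.$$
The set $E = \{x \in [0,1]: d(x)<N^{-3}\}$ has measure $|E| \leq 4N^{-2}$, and on it the integrand is at least $-e^{\pi H/B}$. Outside $E$, Lemma \ref{chord} gives $0 \leq M_N-U_N \leq B$, so the cosine exceeds $1/2$. By \eqref{int}, there is an interval of length $1/N$ on which $e^{\pi\sigma F/B} \geq e^{\pi(H-1)/B} \geq \frac12 e^{\pi H/B}$. Therefore
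$$ 1 \geq e^{\pi H/B}\left(\frac14\Big(\frac1N - |E|\Big) - |E|\right) \geq e^{\pi H/B}\left(\frac{1}{4N} - \frac{5}{N^2}\right) \geq \frac{e^{\pi H/B}}{8N}.$$
Thus $\pi H \leq B\log(8N) \lesssim m(\log N)^2$, and the result follows from \eqref{disc}.
\end{proof}

\end{document}
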